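# ON THE LOCAL RINGS OF THE HILBERT SCHEME OF A PRYM VARIETY

Claude

*Autonomous unpublished manuscript*

## Introduction

All varieties are complex. Let $\pi:\tilde C\to C$ be a connected étale double cover of a smooth projective curve of genus $g$, defined by a line bundle $\eta$ of order two. Let $(P,\Xi)$ be its Prym variety and let $K=\omega_C$. *The curve $C$ is always assumed non-hyperelliptic*, so the Abel–Prym map embeds $\tilde C$ in $P$. We call $\tilde C$ *obstructed* if $\mathrm{Hilb}^P$ is singular at $[\tilde C]$.

For $g\ge6$, Lange and Sernesi [LS] showed that $\tilde C$ is unobstructed when the infinitesimal Torelli theorem for Pryms holds at $[\pi]$. They also showed that it is obstructed when that theorem fails and $[\pi]$ is isolated in its fibre of the Prym map. We remove the isolation hypothesis, determine the obstructed curves for $g\ge8$, and compute all the local rings for $g\ge11$.

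Let $R$ be the complete local ring at $[\pi]$ of the scheme-theoretic fibre of the Prym map, taken between local deformation spaces.

**Theorem A** *For $g\ge3$, the complete local ring of $\mathrm{Hilb}^P$ at $[\tilde C]$ is $R[[z_1,\dots,z_{g-1}]]$.*

We call $\pi$ a *Klein cover* if $C$ is bielliptic and $\eta$ is invariant under the bielliptic involution. Then $\tilde C$ is the fibre product of two double covers of an elliptic curve, with $2t$ and $2g-2-2t$ branch points. The integer $t\le (g-1)/2$ is the *type* of $\pi$ (see §5).

**Theorem B** *Let $g\ge8$.*

*(i) The point $[\pi]$ is isolated in its fibre, unless $\pi$ is a Klein cover of type $t\ge1$. In that case $\dim R=1$.*

*(ii) The curve $\tilde C$ is obstructed if and only if the infinitesimal Torelli theorem fails at $[\pi]$, with one exception: for a Klein cover with $K\otimes\eta$ very ample, that theorem fails and $\tilde C$ is unobstructed.*

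Propositions 2.4 and 5.1 and Theorems 5.2 and 5.3 say explicitly where the infinitesimal Torelli theorem fails for $g\ge 8$. Our main result is the following.

**Theorem C** *Let $g\ge11$. Then $\tilde C$ is obstructed if and only if $K\otimes\eta$ is not very ample. The ring $R$ is as follows.*

| $\pi$ | $K\otimes\eta$ very ample | $R$ |
|---|---|---|
| not Klein | yes | $\mathbb C$ |
| not Klein | no | $\mathbb C[\tau_1,\tau_2]/(\tau_1,\tau_2)^2$ |
| Klein, $t\ge1$ | yes | $\mathbb C[[\tau_1]]$ |
| Klein, $t\ge1$ | no | $\mathbb C[[\tau_1,\tau_2]]/(\tau_2^2)$ |
| Klein, $t=0$ | never | the graded Artin ring of Theorem 5.3, with Hilbert function $(1,\,g-1,\,2g-2)$ |

Both bounds on the genus are sharp: Theorem B(i) is false for $g=7$ and Theorem C is false for $g=10$. We do not classify the obstructed curves for $g\le7$, nor compute the Artin rings that occur for non-bielliptic curves with $8\le g\le10$.

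The analogous problem for a hyperelliptic curve in its Jacobian was solved by Ricolfi [Ri]. The set-theoretic content of Theorem A follows from Welters' theorem [W], as used in [LS]. Theorem B(i) is due to Naranjo [N2] for $g\ge13$; our proof does not use his result. The rank two bundle method of §2 is that of Green and Lazarsfeld [GL], whose theorems cover Clifford index at least 3 and, for large genus, explain failures in Clifford index 2 by 4-secant lines.

There are six sections. Theorem A is proved in §1. For non-bielliptic curves, §2 studies the tangent space of the fibre and §3 shows that the fibre is finite at $[\pi]$. In §4 we compute its quadratic equations. Bielliptic curves are treated in §5, which completes the proofs of Theorems B and C. In §6 we prove sharpness and decide the general case of an example left open in [LS].

## 1. The Hilbert scheme and the fibre of the Prym map

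Let $\iota$ be the covering involution. The deformation space of $\pi$ is $\mathrm{Def}(C)=\mathrm{Def}(\tilde C)^\iota$. Let $F$ be the scheme-theoretic fibre over the origin of
$$\mathrm{Pr}:\mathrm{Def}(C)\to\mathrm{Def}(P,\Xi).$$
Thus $R=\hat{\mathcal O}_{F,0}$, and $[\pi]$ is isolated in its fibre exactly when $\dim R=0$.

**1.1 Theorem** *For $g\geq 3$, the completion of $\mathrm{Hilb}^P$ at $[\tilde C]$ is isomorphic to the completion of $P\times F$ at the origin.*

**Proof.** Let $S$ be a local Artin scheme. An embedded deformation of $\tilde C$ over $S$ is an abstract deformation $\tilde C_S$ together with an extension $\tilde C_S\to P_S=P\times S$ of the Abel–Prym map. Fix a section of the universal curve over $\mathrm{Def}(\tilde C)$. By the Albanese property, such an extension amounts to a point of $P(S)$ reducing to $0$ and a homomorphism $u_S:J\tilde C_S\to P_S$ extending $u=1-\iota:J\tilde C\to P$. By rigidity, $u_S$ is unique if it exists. So we must show that it exists exactly when $\tilde C_S\in F(S)$.

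If $\tilde C_S\in F(S)$, take $u_S=1-\iota$. Conversely, suppose that $u_S$ exists. Its dual $u_S^\vee:P_S\to J\tilde C_S$ with respect to the principal polarizations extends the inclusion $P\subset J\tilde C$. Hence $1-u_S^\vee u_S$ extends $\iota$, and by rigidity it is an automorphism of the polarized Jacobian. The corresponding $S$-point of $\mathrm{Def}(J\tilde C,\Theta)$ is therefore fixed by $\iota$.

The curve $\tilde C$ is not hyperelliptic, because $C$ is not. By Noether's theorem, the equivariant map $\mathrm{Def}(\tilde C)\to\mathrm{Def}(J\tilde C,\Theta)$ is a closed immersion. So $\tilde C_S$ is fixed by $\iota$, that is, it is a deformation of $\pi$. Finally, $u_S^\vee$ maps $P_S$ to the Prym scheme of this deformation. This map is a polarized isomorphism on the closed fibre, hence over $S$. Thus $\tilde C_S\in F(S)$. *qed*

This proves Theorem A. Put $V=H^0(K\otimes\eta)$. The codifferential of $\mathrm{Pr}$ is the multiplication map
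$$\nu:S^2V\to H^0(K^{2})$$
([B], Prop. 7.5), and the infinitesimal Torelli theorem is the assertion that $\nu$ is surjective. The tangent space of $F$ is $N=(\mathrm{coker}\,\nu)^\vee\subset H^1(T_C)$.

**1.2 Corollary** *The tangent space of $\mathrm{Hilb}^P$ at $[\tilde C]$ has dimension $g-1+\dim N$, and $\tilde C$ is unobstructed if and only if $R$ is regular.*

## 2. The infinitesimal Torelli theorem

We often write line bundles on $C$ additively. We regard meromorphic sections of $\eta$ as anti-invariant functions on $\tilde C$, so they can be multiplied and differentiated. The symbol $\mathrm{Res}_D$ denotes the sum of the residues on $C$ at the points of $D$.

Let $v$ be a finite collection of germs of meromorphic vector fields, with polar divisor $D$. It defines a class $[v]\in H^1(T_C)=H^0(2K)^\vee$ by $q\mapsto\mathrm{Res}_D(vq)$. This class is nonzero if $0<\deg D<2g-2$. By Serre duality, $[v]\in N$ if and only if, for every $\omega\in V$, the contraction $v\omega$ has the same principal parts as a section
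$$f_\omega\in H^0(\eta(D)).$$
This section is unique, and the kernel of $\omega\mapsto f_\omega$ is $H^0(K\otimes\eta(-D))$.

The bundle $K\otimes\eta$ has no base points. It fails to be very ample exactly when $\eta\cong\mathcal O(D_0-D_\infty)$ with $D_0,D_\infty$ effective of degree two. These divisors are disjoint, since $C$ is not hyperelliptic. In this situation, for $g\ge4$, we use the following notation:

- $w$ is a meromorphic section of $\eta$ with divisor $D_0-D_\infty$;
- $x=w^2$;
- $M=\mathcal O(2D_0)$ is the base point free $g^1_4$ defined by $x$.

We have $H^0(\eta(D_0+D_\infty))=\langle w^{-1},w\rangle$. By Riemann–Roch, each of $D_0,D_\infty$ imposes one condition on $V$, and their sum imposes two. Call these conditions $\lambda_0,\lambda_\infty\in V^\vee$, and choose $\omega_0,\omega_\infty\in V$ dual to them. Then $\omega_0$ has no zero on $D_0$ and vanishes on $D_\infty$, and symmetrically for $\omega_\infty$. Put
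$$v_0=\frac1{w\,\omega_0}\ \text{ near }D_0,\qquad v_\infty=\frac w{\omega_\infty}\ \text{ near }D_\infty .$$

**2.1 Lemma** *The classes $[v_0],[v_\infty]$ form a basis of the space of classes $[v]\in N$ with poles bounded by $D_0+D_\infty$. The function $v_0(x)$ is regular, and is not constant on the scheme $D_0$.*

**Proof.** The principal parts of $v_0\omega$ are those of $\lambda_0(\omega)w^{-1}$, so $[v_0]\in N$. Likewise $[v_\infty]\in N$. The two classes are independent because $4<2g-2$. If $[v]\in N$ has poles bounded by $D_0+D_\infty$, then near $D_0$ the principal part of $v\omega_0$ is a multiple of that of $w^{-1}$. The same argument at $D_\infty$ proves the first assertion.

Next, $v_0(x)=2\,dw/\omega_0$. If $dw\equiv c\,\omega_0$ on $D_0$ with $c$ constant, the residue theorem gives
$$2=\mathrm{Res}_{D_0}(dw/w)=c\,\mathrm{Res}_{D_0}(\omega_0/w)=0,$$
which is absurd. *qed*

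*In the rest of this section $g\ge8$ and $C$ is not bielliptic.* The letter $T$ denotes a $g^1_3$, if there is one. Clifford's theorem and Riemann–Roch give
$$h^0(2B)\le\deg B\qquad\text{if }0<\deg B\le g-1\text{ and }2B\ne K.\tag{1}$$
We also use the Castelnuovo–Severi inequality: if maps of degrees $d_1,d_2$ to curves of genera $g_1,g_2$ generate the function field of a curve, then its genus is at most $d_1g_1+d_2g_2+(d_1-1)(d_2-1)$.

The next lemma collects standard facts.

**2.2 Lemma** *Let $B$ be a special line bundle with $h^0(B)=r+1\ge3$ and $\deg B\le2r+2$.*

*(i) Either $B=2T$, or $|B|$ defines a birational map and the image of $S^2H^0(B)$ in $H^0(2B)$ has dimension at least $3r$.*

*(ii) If $\deg B\le g-1$ and $B\ne2T$, then $S^2H^0(B)\to H^0(2B)$ is surjective. Moreover, either $B$ is a base point free $g^2_6$ and $g\le10$, or $B$ is a $g^3_8$, $g=9$ and $2B=K$.*

*(iii) If $B$ is a $g^2_6$, then $S^2H^0(K-B)\to H^0(2K-2B)$ is surjective.*

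**Proof.** (i) If the map had degree two, its image would have degree at most $r+1$, hence genus at most one. This is excluded. If it has degree at least three, then $3r\le2r+2$, the image is a conic, and $B=2T$. In the birational case the image has degree at least $2r$ by Clifford's theorem. A general hyperplane section then imposes at least $2r-1$ conditions on quadrics ([ACGH], III.2). This gives the bound $(r+1)+(2r-1)$.

(ii) If $2B\ne K$, then (1) gives $3r\le h^0(2B)\le\deg B\le2r+2$. So $r=2$ and all these numbers equal 6. A plane model has degree at least six because $g\ge8$, so $B$ has no base points and $g\le10$. If $2B=K$, then $\max(8,3r)\le g\le2r+3$, so $r=3$ and $g=9$.

(iii) Apply (i) to $K-B$, for which $r=g-5\ge3$ and $h^0(2K-2B)=3r$. *qed*

**2.3 Lemma** *Let $\mathcal E$ be a rank two bundle with $\det\mathcal E=K$ and $h^0(\mathcal E)\ge g-1$. Every line subbundle or quotient line bundle $B$ of $\mathcal E$ satisfies $\deg B\le2h^0(B)$. Some quotient line bundle has degree at most $g-1$.*

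**Proof.** An exact sequence $0\to A\to\mathcal E\to B\to0$ with $A,B$ line bundles gives $h^0(A)+h^0(B)\ge g-1$. The first assertion follows by Riemann–Roch.

Take $A$ of maximal degree, and suppose that $\deg A\le g-2$. By Nagata's theorem [Ng], $\deg A\ge(\deg\mathcal E-g)/2\ge3$. Hence $h^0(A)\ge2$.

If $h^0(A)\ge3$, then $A$ is a $g^2_6$ by 2.2(ii). So $h^0(A)+h^0(B)=g-1$, and all sections of $B$ lift to $\mathcal E$. The extension class in $H^0(2B)^\vee$ therefore kills $S^2H^0(B)$, and is zero by 2.2(iii). This contradicts the maximality of $A$.

If $h^0(A)=2$, then $\deg A\le4$, and the moving part $A_0$ of $A$ has degree $m=3$ or $4$. Put $h_j=h^0(\mathcal E(-jA_0))$. The base point free pencil trick gives $2h_j\le h_{j-1}+h_{j+1}$, and duality gives $h_{-1}=h_1+2m$. Thus $h_1\ge g-1-m$ and $h_2\ge g-1-2m$. If $m=3$, then $h_2>0$. If $m=4$, then $h_1\ge3$, so a nonzero section of $\mathcal E(-A_0)$ vanishes at any given point. In both cases there is a line subbundle of degree at least five, a contradiction. *qed*

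A class $0\ne\xi\in N$ defines a nonsplit extension
$$0\to\eta\to\mathcal E_\xi\to K\otimes\eta\to0,\qquad h^0(\mathcal E_\xi)=g-1 .$$
By Lemma 2.3 it has a line subbundle $A$ of degree at least $g-1$. This maps isomorphically onto $K\otimes\eta(-D)$ for an effective divisor $D\ne0$, and so gives a meromorphic splitting of the extension. Comparing with local holomorphic splittings, we find
$$\xi=[v],\quad v\text{ has polar divisor }D,\quad 0<\deg D\le\min\{g-1,\ 2h^0(B)\},\quad B=\mathcal E_\xi/A=\eta(D).\tag{2}$$

**2.4 Proposition** *The infinitesimal Torelli theorem fails at $[\pi]$ if and only if there is an effective divisor $D$ satisfying one of the following conditions:*

*(a) $0<\deg D\le\min\{6,\ 2h^0(\eta(D))\}$;*

*(b) $g=9$, $\deg D=8$, $h^0(\eta(D))=4$ and $h^0(D)\ge2$.*

**Proof.** Suppose the theorem fails, and take $D$ as in (2). If (a) does not hold, then $B$ is a $g^3_8$ with $2B=K$, by 2.2(ii). The class of $0\to A\to\mathcal E_\xi\to B\to0$ kills $S^2H^0(B)$, hence vanishes. The subbundle $\eta\subset B\oplus B$ then gives two sections of $\mathcal O(D)$ without common zero. So (b) holds.

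Conversely, choose $D$ of least degree satisfying (a) or (b). Put $B=\eta(D)$ and $A=K-B$, and let $b$ be the canonical section of $\mathcal O(D)$. We have
$$h^0(K-D)-h^0(K-2D)=\deg D+h^0(D)-h^0(2D)>0,$$
by (1) in case (a), and because $h^0(2D)\le 9$ in case (b). So there is $a\in H^0(K-D)=H^0(A\otimes\eta)$ not divisible by $b$. Let $D'<D$ be the divisor of common zeros of $a$ and $b$. Then $\eta(D')$ is a subbundle of $A\oplus B$, which has at least $g-1$ sections. By Lemmas 2.3 and 2.2(ii), $D'$ is zero or satisfies (a). By minimality it is zero. The extension $0\to\eta\to A\oplus B\to K\otimes\eta\to0$ is nonsplit and exact on global sections, so its class is a nonzero element of $N$. *qed*

**2.5 Corollary** *Let $g\ge11$. If $K\otimes\eta$ is very ample, then $N=0$. Otherwise $C$ is not trigonal, $h^0(2M)=3$, and $N=\langle[v_0],[v_\infty]\rangle$.*

**Proof.** Suppose first that $C$ is trigonal. By Castelnuovo–Severi it has no base point free $g^1_4$, so $K\otimes\eta$ is very ample. If $N\ne0$, the bundle $B$ in (2) must be $T$, $T+p$ or $2T$. Hence there is a divisor $D'\in|2T+\eta|$.

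The direct image of $\mathcal O_C$ on $\mathbb P^1$ is $\mathcal O\oplus\mathcal O(-a)\oplus\mathcal O(-b)$ with $a+b=g+2$ and $a\le b\le2a$ [Ma]. Thus $a\ge5$, and $2D'\in|4T|$ is a sum of fibres. Every fibre has a point of odd multiplicity, so each fibre occurs an even number of times. Then $D'\sim2T$, a contradiction.

Suppose now that $C$ is not trigonal. By Castelnuovo–Severi it has at most one $g^1_4$, say $M$. Consequently $h^0(M+\eta)\le1$. Also $h^0(2M)=3$, by 2.2(ii). In (2), either $\deg D=2$ or $B=M$. In the first case we may write $D=D_0$. In the second, $2D$ is a sum of two distinct divisors of $|M|$, so $D=D_0+D_\infty$. In both cases $K\otimes\eta$ is not very ample, and $D$ is contained in the unique divisor of $|M+\eta|$. Now apply Lemma 2.1. *qed*

## 3. The dimension of the fibre

**3.1 Theorem** *If $g\ge8$ and $C$ is not bielliptic, then $\dim R=0$.*

**Proof.** Otherwise there is a non-isotrivial algebraic family of covers, over a smooth curve, with constant Prym variety. We may assume that its members $C_s$ are neither hyperelliptic nor bielliptic. Let $\mathcal C$ be the total space and $s$ a local parameter on the base.

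We freely make finite base changes and shrink the base. Thus all spaces of sections below have constant dimension, and all choices vary with $s$. The components of the divisors that occur may be taken to be disjoint sections.

*Step 1: trigonal families.* Recillas' theorem ([R]; [BL], 12.7) gives a bijection between étale double covers of trigonal curves of genus $g$ and pairs $(X,g^1_4)$. Here $X$ is smooth of genus $g-1$, and the pencil is base point free and contains no divisor $2p+2q$. The Prym variety is $JX$, and the trigonal curve parametrizes the partitions of the divisors of the pencil into two pairs.

If all $C_s$ are trigonal, Torelli's theorem gives a single curve $X$, of genus at least 7, with infinitely many such pencils. By the theorems of Martens and Mumford ([ACGH], IV.5), $X$ is hyperelliptic, trigonal or bielliptic. By Castelnuovo–Severi, the trigonal case is impossible, and in the other two cases the pencil factors through the double cover. This singles out a partition of each divisor and makes $C_s$ reducible. We may therefore assume that $C_s$ is not trigonal.

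*Step 2: a vector field.* The Kodaira–Spencer class $\xi$ at a general $s$ is a nonzero element of $N$, and $\mathcal E_\xi=\Omega^1_{\mathcal C}|_{C_s}\otimes\eta$. Choose the subbundles $A$ of (2) in a family. Their annihilator is spanned by a meromorphic vector field $\partial$ on $\mathcal C$, with $\partial s=1$ and polar divisor $D$. In local coordinates $(u,s)$ with $D=\{u^m=0\}$ we have
$$\partial=\partial_s+v,$$
where $v$ is as in (2), up to sign. In particular $\partial$ raises the order of a pole along $D$ by at most $m+1\le2m$.

Put $U=H^0(\eta(D))=H^0(B)$. By Lemma 2.2, $\deg D=2\dim U\in\{2,4,6,8\}$. By Riemann–Roch, the map $\omega\mapsto f_\omega$ is then onto $U$. Define a linear form on the space of functions $H^0(2D)$ by
$$\ell(\chi)=\mathrm{Res}_D(\chi/v).$$
Clearly $\ell(1)=0$. For $f\in U$ we have $\ell(f_\omega f)=\mathrm{Res}_D(\omega f)=0$. So $\ell$ vanishes on $\mathbb C+U\cdot U$.

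*Step 3: the case $\deg D=2$.* Write $D=D_0$ and $z=\partial x$. By Lemma 2.1, $z$ is regular and non-constant on $D_0$. Hence $z\in H^0(3D_\infty)$ and $z\notin\mathbb C(x)$. By (1), the seven functions
$$1,\ x,\ x^2,\ x^3,\ z,\ xz,\ z^2\in H^0(6D_\infty)$$
are linearly dependent. Thus $\mathbb C(x,z)$ is a quadratic extension of $\mathbb C(x)$, of genus at most one. It has index two in $\mathbb C(C_s)$, a contradiction.

*Step 4: a claim for the other cases.* We claim that

(α) $\ell=0$;

(β) $K=nB-G$ for an integer $n$ and an effective divisor $G$ with $\deg G<(n-1)\deg D$, and $\partial$ is tangent to $G$ away from $D$.

The divisor $G$ will be zero or the conductor of a birational model $\bar C_s$. For the tangency it suffices that, away from $D$, the field $\partial$ preserve the local rings of the total space of the models. Indeed, its flow then gives local isomorphisms between the curves $\bar C_s$, and these preserve the conductor.

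*Let $\deg D=8$.* Lemma 2.2(ii) gives (α), and (β) with $n=2$ and $G=0$.

*Let $\deg D=4$.* By (1), $h^0(2D)\le4$. If $1\notin U\cdot U$, then $H^0(2D)=\mathbb C\oplus U\cdot U$. If $1\in U\cdot U$, then $2D$ is a sum of two distinct divisors of $|B|$. So $D=D_0+D_\infty$ and $U\cdot U=\langle x^{-1},1,x\rangle$. By Lemma 2.1, the function $\partial x/x\in H^0(2D)$ is not in $U\cdot U$. Moreover $\ell(\partial x/x)=\mathrm{Res}_D(dx/x)=0$. In both cases $h^0(2B)=4$ and (α) holds.

By 2.2(i), $|2B|$ maps $C_s$ birationally to a curve of weighted degree 8 on the cone $\mathbb P(1,1,2)$, missing the vertex. This curve has arithmetic genus 9, so $K=4B-G$ with $\deg G=18-2g\le2$. For $g=9$ we are done. For $g=8$ we have $h^0(3B)\le6$ and $h^0(4B)=9$, so all sections of $3B$ and $4B$ are weighted polynomials. Now $\partial$ sends $H^0(\eta(D))$ to $H^0(\eta(3D))=H^0(3B)$, and $H^0(2D)$ to $H^0(4D)=H^0(4B)$. It therefore preserves the coordinate ring of the model away from $D$. This proves (β).

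*Let $\deg D=6$.* By 2.2(ii), (α) holds and $B$ maps $C_s$ birationally onto a plane sextic. Every section of $2B$ is a quadratic form in the coordinates $x_0,x_1,x_2$. We have $K=3B-G$ with $\deg G=20-2g\le4$. Let $b$ and $\sigma$ be the canonical sections of $\mathcal O(D)$ and $\mathcal O(G)$.

By (α) and duality, there is $\gamma\in H^0(K)$ congruent to $1/v$ modulo $2D$. So $v-1/\gamma$ is regular at $D$, and $\gamma=ab$ with $a\in H^0(A\otimes\eta)$ nowhere zero on $D$. Represent
$$y=b^2,\qquad c=ab\sigma,\qquad r=a^2\sigma^2$$
by a quadratic form, an adjoint cubic and a quartic. By 2.2(iii), we can take $r$ to be a sum of products of two quadratic forms, each divisible by $\sigma$ on $C_s$. Its partial derivatives $r_k$ are then divisible by $\sigma$ on $C_s$.

The form $\Phi=yr-c^2$ vanishes on the sextic. It is not identically zero. Indeed $y$ is not a square, since $\eta$ is nontrivial. So $\Phi=0$ would imply $y\mid c$, hence $D\le G$, which the degrees exclude. Thus $\Phi$ is the equation of the sextic.

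By the Poincaré residue formula there is a constant $\kappa$ such that, for cyclic $(i,j,k)$,
$$\frac{x_idx_j-x_jdx_i}{\gamma}=\kappa\,\frac{\Phi_k}{c}=\kappa\Big(\frac cy\,y_k+\frac ba\cdot\frac{r_k}{\sigma}-2c_k\Big).$$
The last two terms are regular at $D$. Hence $x_i\partial x_j-x_j\partial x_i-\kappa\,c\,y_k/y$ is everywhere regular. It is a section of $2B$, and so a quadratic form. Therefore $\partial(x_j/x_i)$ is a rational function on the plane with denominator $yx_i^2$. This proves (β).

*Step 5: the contradiction.* By (β) there is a relative meromorphic 1-form $\Omega$, with values in $\eta^n$, whose divisor is $nD-G$. The Lie derivative $L_\partial$ acts on relative forms because $\partial s=1$. By the tangency in (β), the function $\chi=L_\partial\Omega/\Omega$ is regular away from $D$. Near $D$ it differs from $d(v\Omega)/\Omega$ by a regular function. Thus $\chi\in H^0(2D)$, and
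$$\ell(\chi)=\mathrm{Res}_D\frac{d(v\Omega)}{v\Omega}=\sum_{p\in D}\mathrm{ord}_p(v\Omega)\ \ge\ (n-1)\deg D-\deg G>0 .$$
This contradicts (α). *qed*

## 4. The quadratic equations of the fibre

Write $R=\mathbb C[[N^\vee]]/I$, with $I$ contained in the square of the maximal ideal. The next lemma is a residue form of the Hodge–Gaussian map of [CPT], which Colombo and Frediani [CF] identified with the second fundamental form of the Prym map. We prove it because we need it at points where $\mathrm{Pr}$ is not an immersion.

**4.1 Lemma** *The quadratic parts of the elements of $I$ are exactly the forms $H_Q$ on $N$, where $Q=\sum c_{ij}\,\omega_i\otimes\omega_j$ runs through the symmetric tensors in $\ker\nu$ and*
$$H_Q([v])=\sum c_{ij}\,\mathrm{Res}\big((v\omega_i)\,df_{\omega_j}\big).$$

**Proof.** Extend a basis $\omega_i$ of $V$ to a frame $\omega_i(s)$ of the anti-invariant Hodge bundle on $\mathrm{Def}(C)$. Since $V$ is Lagrangian, $F$ is defined by the cup products $\Pi_{ij}=\langle\omega_i(s),\omega_j\rangle$. For a normalized frame they are symmetric in $i,j$, and their differentials are given by $\nu$. The required quadratic forms are therefore the restrictions to $N$ of the quadratic parts of $\sum c_{ij}\Pi_{ij}$, for $Q\in\ker\nu$. Their values at $[v]\in N$ can be computed on any arc tangent to $[v]$. They can also be computed in any frame, since all $\Pi_{ij}$ vanish to second order on the arc.

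Take the arc obtained by regluing discs around the poles of $v$ by the flow of $v$. Outside the discs, a holomorphic form on the deformed curve is $\omega+s\omega^{(1)}+s^2\omega^{(2)}+\cdots$, and its transform under $\exp(sL_v)$ extends over the discs. Thus $\omega^{(1)}+df_\omega$ is holomorphic, and we choose the frame so that it is zero. Then $\omega^{(2)}$ has the principal parts of
$$d\big(v(f_\omega)-\tfrac12v(v\omega)\big).$$
By the reciprocity law for differentials of the second kind, the cup product with $\omega'\in V$ is a fixed nonzero constant times
$$s^2\,\mathrm{Res}\big((v\omega')\,df_\omega-\tfrac12(v\omega')\,d(v\omega)\big)+O(s^3).$$
On a symmetric tensor the second term is exact, so it has no residue. *qed*

Suppose that $K\otimes\eta$ is not very ample, and take $v=\tau_1v_0+\tau_2v_\infty$. Then $f_\omega=\tau_1\lambda_0(\omega)w^{-1}+\tau_2\lambda_\infty(\omega)w$, and Lemma 4.1 gives
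$$2H_Q([v])=\tau_1^2\,\beta_0(Q)+\tau_2^2\,\beta_\infty(Q)+4\tau_1\tau_2\,\beta_1(Q).\tag{3}$$
Here the symmetric bilinear forms $\beta_0,\beta_1$ on $V$ are
$$\beta_0(\omega,\omega')=\mathrm{Res}_{D_0}\,v_0(w^{-1})\big(\lambda_0(\omega')\,\omega+\lambda_0(\omega)\,\omega'\big),\qquad\beta_1=\lambda_0\otimes\lambda_\infty+\lambda_\infty\otimes\lambda_0 ,$$
and $\beta_\infty$ is defined like $\beta_0$, with $\infty$ and $w$ in place of $0$ and $w^{-1}$.

**4.2 Theorem** *If $g\ge11$, $C$ is not bielliptic and $K\otimes\eta$ is not very ample, then $R\cong\mathbb C[\tau_1,\tau_2]/(\tau_1,\tau_2)^2$.*

**Proof.** Put $D=D_0+D_\infty$ and $W=H^0(K\otimes\eta(-D))=H^0(K-M)$. We first show that $W\cdot W=H^0(2K-2D)$. Otherwise there is a nonsplit extension $0\to M\to\mathcal E\to K-M\to0$ with $h^0(\mathcal E)=g-1$. Let $B$ be a quotient of degree at most $g-1$, given by Lemma 2.3. The map $M\to B$ is nonzero, since the kernel of $\mathcal E\to B$ has degree greater than four. By 2.2(ii) and 2.5, $\deg B\le4$. So $M\to B$ is an isomorphism and the extension splits, a contradiction.

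By Corollary 2.5 and (3), it suffices to prove that $\beta_0,\beta_\infty,\beta_1$ are independent on $\ker\nu$. Suppose that $\beta=a_0\beta_0+a_\infty\beta_\infty+a_1\beta_1$ vanishes there. Then $\beta$ comes from a linear form on $H^0(2K)$. This form kills $W\cdot W$, so
$$\beta(\omega,\omega')=\mathrm{Res}_D(v'\omega\omega')$$
for some $v'$ with poles bounded by $2D$. Taking $\omega'=\omega_0$ gives
$$\mathrm{Res}_{D_0}\ \omega\cdot\big(v'\omega_0-a_0v_0(w^{-1})\big)=0\qquad\text{for all }\omega\in W .$$
By duality, the expression in parentheses agrees near $D_0$, modulo $\eta(D_0)$, with a section
$$h\in H^0(\eta(3D_0+D_\infty))=\langle w^{-3},w^{-1},w\rangle .$$
The last equality holds because $h^0(2M)=3$.

Let $c$ be the coefficient of $w^{-3}$ in $h$. Multiplying by $w^3$ and restricting to $D_0$, we get $c=\frac12a_0v_0(x)$ on $D_0$. Lemma 2.1 forces $a_0=c=0$. It follows that the poles of $v'$ near $D_0$ are bounded by $D_0$. Symmetrically, $a_\infty=0$ and the poles of $v'$ near $D_\infty$ are bounded by $D_\infty$. Since $\omega_0\omega_\infty$ vanishes on $D$, we conclude that $a_1=\beta(\omega_0,\omega_\infty)=0$. *qed*

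## 5. The case of bielliptic curves

In this section $g\ge8$ and $\epsilon:C\to E$ is a double cover of an elliptic curve. It is unique by Castelnuovo–Severi. Write $\epsilon_*\mathcal O_C=\mathcal O_E\oplus L^{-1}$, so that $K=\epsilon^*L$ and $\deg L=g-1$. Let $u$ be a flat coordinate on $E$.

We use the genus one case of Butler's theorem [Bu]: if $\mathcal E,\mathcal E'$ are semistable bundles on $E$ of slopes $\ge2$ and $>2$, then $H^0(\mathcal E)\otimes H^0(\mathcal E')\to H^0(\mathcal E\otimes\mathcal E')$ is surjective.

**5.1 Proposition** *If $\pi$ is not a Klein cover, then $\nu$ is surjective and $K\otimes\eta$ is very ample.*

**Proof.** The bundle $\mathcal E=\epsilon_*(K\otimes\eta)$ has determinant $L\otimes\mathrm{Nm}\,\eta$. So the surjection $S^2\mathcal E\to\epsilon_*K^2=L^2\oplus L$ has kernel $\mathrm{Nm}\,\eta$. This kernel is nontrivial, because $\eta$ is not invariant. Hence $H^0(S^2\mathcal E)=H^0(2K)$, and by Butler's theorem it suffices to show that $\mathcal E$ is semistable.

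A quotient line bundle $\Lambda$ of $\mathcal E$ with $2\deg\Lambda<g-1$ would give, by duality for $\epsilon$, a divisor $D\in|\eta\otimes\epsilon^*\Lambda|$. Since $H^0(\Lambda^2L^{-1})=0$, the divisor $2D$ would be pulled back from $E$. Then $D$, and hence $\eta$, would be invariant, a contradiction. The last assertion follows from Lemma 2.1. *qed*

Now let $\pi$ be a Klein cover. We recall the standard description (see [D], [N1]). The cover $\tilde C\to E$ is Galois of degree four. It is not cyclic, because $\epsilon$ is ramified and $\pi$ is not. So $\tilde C=C_1\times_EC_2$, where $C_i$ is given by $\rho_i^2=b_i$ with $b_i\in H^0(L_i^2)$. Here $L=L_1L_2$, the section $b_1b_2$ has simple zeros, and $t=\deg L_1\le\deg L_2$. In particular $\deg L_2\ge4$. With $\rho=\rho_1\rho_2$ we have
$$V=H^0(L_1)\frac{du}{\rho_1}\oplus H^0(L_2)\frac{du}{\rho_2},\qquad H^0(2K)=\big(H^0(L^2)\oplus\rho\,H^0(L)\big)\frac{du^2}{b_1b_2}.$$
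Therefore
$$\mathrm{coker}\,\nu=\frac{H^0(L^2)}{b_1H^0(L_2^2)+b_2\,S^2H^0(L_1)}\ \oplus\ \frac{H^0(L)}{H^0(L_1)\cdot H^0(L_2)} .\tag{4}$$

**5.2 Theorem** *Let $t\ge1$. Then $K\otimes\eta$ fails to be very ample exactly when $t=1$, or $t=2$ and $b_1\in S^2H^0(L_1)$. In these two cases $R\cong\mathbb C[[\tau_1,\tau_2]]/(\tau_2^2)$. In all other cases $R\cong\mathbb C[[\tau_1]]$.*

**Proof.** The first summand of (4) is the cokernel of the restriction of $S^2H^0(L_1)$ to the $2t$ zeros of $b_1$. It has dimension one, unless $t=2$ and $b_1\in S^2H^0(L_1)$, when it has dimension two. The second summand has dimension one for $t=1$ and vanishes for $t\ge2$. So $\dim N=2$ in the two special cases, and $\dim N=1$ otherwise.

Translate $(L_1,b_1)$ along $E$, keeping $(L_2,b_2)$ fixed. The Prym variety remains isogenous to the product of the Prym varieties of the covers $C_i\to E$, so it is constant. Up to sign, the Kodaira–Spencer class is that of $\partial_u$ at the $2t$ points over the zeros of $b_1$, and this class is nonzero. So $F$ contains a smooth curve $\Gamma$. If $\dim N=1$, then $F=\Gamma$, and $K\otimes\eta$ is very ample by Lemma 2.1.

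In the two special cases, embed $F$ in a smooth surface germ so that $\Gamma=\{\tau_2=0\}$. Both cases are preserved by translation, so $F$ has a two-dimensional tangent space at every point of $\Gamma$. Hence $I\subset(\tau_2^2)$. By Lemma 4.1, equality follows once some $H_Q$ is nonzero. In each case the computation uses a section $f$ of $\eta$ with polar divisor of degree two, which also shows that $K\otimes\eta$ is not very ample.

*Let $t=1$.* Let $e$ span $H^0(L_1)$ and let $o$ be its zero. Then $b_1(o)\ne0$, since the divisor of $b_1$ is reduced and equivalent to $2o$. Put $f=\rho_1/e$. Trivialize $L_2$ near $o$ and take $v=(\rho/e)\partial_u$ near $\epsilon^{-1}(o)$. The contraction of $v$ with $e\,du/\rho_1$ is regular. For $\omega=\varphi\,du/\rho_2$ we have $v\omega=\varphi f$ and $f_\omega=\varphi(o)f$. So $[v]\in N$.

The curve $E$, embedded by $L_2$, is an intersection of quadrics. Choose one, $Q$, that does not contain the tangent line at $o$, and view it as a bilinear form. Then $Q(o,u)$ vanishes to order exactly two at $u=o$. Hence, with the residue taken on $E$,
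$$H_Q([v])=\mathrm{Res}_{o}\ Q(o,u)\,d(b_1/e^2)\ne0 .$$

*Let $t=2$ and $b_1=ee'$ with $e,e'\in H^0(L_1)$.* Put $f=e/\rho_1$, and take $v=\partial_u$ at its two poles. For $\omega=e\,du/\rho_1$ and $\omega'=e'du/\rho_1$ we have $v\omega=f$ and $v\omega'=1/f$. The contractions with the second summand of $V$ are regular, so $[v]\in N$. There is a tensor $Q'$ in the symmetric square of that summand with $\nu(Q')=du^2=\omega\omega'$. For $Q=\omega\cdot\omega'-Q'$ we get
$$H_Q([v])=\tfrac12\,\mathrm{Res}(df/f)=-1 .$$
*qed*

Finally let $t=0$, and normalize $b_1=1$. Let $e_1,e_2,e_3$ be the points of order two of $E$, numbered so that $L_1=\mathcal O(e_1-0)$. The Prym-canonical map factors through $E$, so $K\otimes\eta$ is not very ample. Put
$$Z=\{(p,q)\in E\times E:\ p-q\in\{e_2,e_3\}\}.$$
Let $J\subset S^2H^0(L)$ be the space of symmetric sections of $L\boxtimes L$ that vanish on $Z$.

**5.3 Theorem** *If $t=0$, then $R\cong\mathrm{Sym}\,H^0(L)/(J)$. This ring has Hilbert function $(1,\,g-1,\,2g-2)$.*

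**Proof.** By (4), $N=H^0(L)^\vee$. The space $\ker\nu$ consists of the symmetric sections $Q$ of $L_2\boxtimes L_2$ that vanish on the diagonal $\Delta$. By symmetry, they vanish on $2\Delta$.

Let $\psi=\sqrt{\wp-\wp(e_1)}$. It is an odd meromorphic section of the flat bundle $L_1$, with a simple pole of residue one at $0$. Its derivative $\psi'=\wp'/2\psi$ is even, with divisor $e_2+e_3-2\cdot0$.

Let $p\in E$ not be a branch point. Trivialize $L$ near $p$, and take $v_p=\rho\,(u-p)^{-1}\partial_u$ at the two points over $p$. Its class lies in $N$, and is twice the evaluation at $p$ on $H^0(L)$. For $\omega=\varphi\,du/\rho_2$, the corresponding section is $f_\omega=\varphi(p)\rho_1\psi(u-p)$. For $p\ne q$, Lemma 4.1 gives
$$H_Q([v_p]+[v_q])-H_Q([v_p])-H_Q([v_q])=4\,Q(p,q)\,\psi'(p-q).$$
So, up to a constant, $Q\mapsto H_Q$ is multiplication by $\psi'(p-q)$. (Compare [BCFG], where the second fundamental form of the Prym map is expressed as multiplication by a bidifferential.) The divisor of $\psi'(p-q)$ is $Z-2\Delta$, so this map is a bijection from $\ker\nu$ onto $J$. In particular, $J$ has codimension $h^0(L_2^2)=2g-2$ in $S^2H^0(L)$.

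It remains to prove that $J\cdot H^0(L)=S^3H^0(L)$. By Nakayama's lemma, $I$ then contains the cube of the maximal ideal, and so $I=(J)$.

On $E^3$ let $\mathcal L=L\boxtimes L\boxtimes L$, and let $Z_{12},Z_{13},Z_{23}$ be the pullbacks of $Z$. They have no common point, because a sum of two elements of $\{e_2,e_3\}$ is $0$ or $e_1$. Their Koszul complex, twisted by $\mathcal L$, is therefore exact.

Its terms are direct sums of line bundles $\mathcal L(-\sum Z_{ij})$, where the sum runs over the edges of a graph on three vertices. The Néron–Severi class of such a bundle is the matrix $(g-1)\mathrm{Id}-2\Lambda$, where $\Lambda$ is the Laplacian of the graph. The eigenvalues of $\Lambda$ are at most three, and $g-1\ge7$. So all these bundles are ample and have no higher cohomology. It follows that
$$\bigoplus_{i<j}H^0(\mathcal L(-Z_{ij}))\to H^0(L)^{\otimes3}$$
is surjective. Since $Z$ is symmetric, each summand maps into $J\cdot H^0(L)$ under the projection to $S^3H^0(L)$. *qed*

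**Proof of Theorems B and C.** If $C$ is not bielliptic, then $R$ is Artinian by Theorem 3.1, so it is regular exactly when $N=0$. For $g\ge11$ it is given by Corollary 2.5 and Theorem 4.2. If $C$ is bielliptic, $R$ is given by Proposition 5.1 and Theorems 5.2 and 5.3. Both theorems now follow from Corollary 1.2. *qed*

## 6. Examples

**6.1** *Theorem C fails for $g=10$.* Let $y,c,r$ be general ternary forms of degrees $2,3,4$. By Bertini's theorem, the sextic $C=\{yr=c^2\}$ is smooth. The conic $y=0$ cuts on it a divisor $2D$, where $D$ consists of six non-collinear points. So $\eta=\mathcal O_C(1)(-D)$ has order two, and $h^0(\eta(D))=3$.

A smooth plane sextic has no $g^1_4$. Hence $C$ is neither hyperelliptic nor bielliptic, and $K\otimes\eta$ is very ample. Nevertheless $\tilde C$ is obstructed, by Proposition 2.4 and Theorem B.

**6.2** *Theorem B(i) fails for $g=7$.* Let $X$ be a smooth plane quintic. Projection from a general point of $X$ gives a $g^1_4$ with no divisor $2p+2q$. Recillas' construction produces a one-dimensional family of covers of trigonal curves of genus 7, all with Prym variety $JX$. The family is non-constant, because $\mathrm{Aut}\,X$ is finite and the $g^1_3$ is unique. By Castelnuovo–Severi, these trigonal curves are neither hyperelliptic nor bielliptic.

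**6.3** *Suppose that $g\ge6$, that $K\otimes\eta$ is not very ample, and that $h^0(2M)=3$. Then $\tilde C$ is obstructed.*

Indeed, $H^0(K\otimes\eta(-2D_\infty))$ has dimension at least $g-4$. On this space consider the linear forms $\omega\mapsto\lambda_0(\omega)$ and $\omega\mapsto\lambda_\infty(x\omega)$. Their common kernel is
$$H^0(K\otimes\eta(-D_0-3D_\infty))\cong H^0(K-2M),$$
which has dimension $g-6$. So the two forms are independent. Choose $\omega,\omega'$ dual to them. Then $Q=\omega\cdot(x\omega')-\omega'\cdot(x\omega)$ lies in $\ker\nu$, and $\beta_1(Q)\ne0$. By (3), $H_Q\ne0$, so $R$ is not regular.

This applies to the genus 6 covers of [LS], 5.2.2, whose obstructedness was left undecided there. In that example $C$ is the normalization of a plane sextic with four nodes, and $M$ is cut by the lines through one node. By adjunction, $h^0(K-2M)=0$, that is $h^0(2M)=3$, exactly when the other three nodes are not collinear. For all such sextics, $\tilde C$ is obstructed.
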